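# A one-line formula for weak complements, and the Izhakian–Knebusch–Rowen decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izhakian, Knebusch and Rowen proved that, in a module lacking zero sums, every sum decomposition descends to every weak complement. We prove this by computing the weak complement: if $T$ is a weak complement of $W$ in $V$, then $V\setminus T=(W\setminus\{0\})+V$. The computation is one application of the associative law. The theorem and the uniqueness of complements can both be read off from this formula.

## 1. The theorem and previous work

Let $R$ be a semiring and $V$ a left $R$-module, so that $(V,+,0)$ is a commutative monoid. For subsets $A,B\subseteq V$, write $A+B=\{a+b: a\in A,\ b\in B\}$. We use the definitions of [1].

- A module *lacks zero sums* if $x+y=0$ implies $x=y=0$.
- A submodule $T$ is a *weak complement* of a submodule $W$ if $V=W+T$ and $(w+T)\cap T=\emptyset$ for every nonzero $w\in W$.

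The main theorem of [1] is the following. All numbering and comparisons refer to the arXiv version.

> **Theorem** (Izhakian–Knebusch–Rowen [1, Theorem 2.3]). Suppose that $V$ lacks zero sums and that $T$ is a weak complement of a submodule of $V$. If $V=Y+Z$, then $T=(T\cap Y)+(T\cap Z)$.

The simplest previous proof I know is the original one, which is reproduced in Section 3. It shows that $T$ is *summand absorbing*: $y+z\in T$ implies $y,z\in T$. This property is studied further in [2, 3]. As noted in [1], Macpherson [4] had obtained uniqueness of decompositions for projective modules in the tropical setting. For direct decompositions, common refinement is a classical subject; see [5].

**What is new.** The contribution is the proof by identity (1) below, which I have not found in the literature. It replaces the lemma and the element computation of [1], as well as the subsequent arguments for uniqueness and order reversal of complements.

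Three related observations are already known.

- A set is summand absorbing exactly when its set-theoretic complement is an additive ideal [1, Lemma 4.2].
- Sets of the form $V\setminus(X+V)$ are called Apéry sets in semigroup theory; see [6, §2]. Thus (1) says that a weak complement is an Apéry set.
- Sumsets of the form $(W\setminus D)+T$ occur in the saturation construction of [3].

No cited result is used in the proofs.

## 2. The proof

Only $W$ needs to lack zero sums, which is automatic if $V$ does.

**Theorem 1.** *Let $W$ be a submodule of $V$ lacking zero sums, let $T$ be a weak complement of $W$, and put $N=W\setminus\{0\}$. Then $V\setminus T=N+V$. Moreover, $V=Y+Z$ implies $T=(T\cap Y)+(T\cap Z)$.*

**Proof.** By the definition of a weak complement, $V=W+T$ is the disjoint union of $T$ and $N+T$. Since $W$ lacks zero sums, $N=N+W$. Hence
$$
V\setminus T\;=\;N+T\;=\;N+W+T\;=\;N+V. \tag{1}
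$$
A sum with a term in $N+V$ lies in $N+V$. So when an element of $T$ is written as $y+z$ with $y\in Y$ and $z\in Z$, both terms lie in $T$. The reverse inclusion holds because $T$ is a submodule. ∎

This is the complete proof. It includes the case $W=\{0\}$, where all four sets in (1) are empty.

## 3. Comparison with the original proof

Here is the proof in [1], with its Lemma 2.2 written out.

> Take $a\in T$ and write $a=y+z$ with $y\in Y$, $z\in Z$. Decompose again, as $y=t_1+w_1$ and $z=t_2+w_2$ with $t_i\in T$, $w_i\in W$. Regroup to get $a=(t_1+t_2)+(w_1+w_2)$. As $t_1+t_2\in T$ and $w_1+w_2\in W$, the weak complement condition gives $w_1+w_2=0$. Lack of zero sums gives $w_1=w_2=0$. Therefore $y=t_1\in T\cap Y$ and $z=t_2\in T\cap Z$.

That proof is already short, so the saving in length is necessarily small. Both proofs end with summand absorption, but the new one reaches it more simply in three respects.

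**The computation with components disappears.** There is no second decomposition, there are no auxiliary elements $t_1,t_2,w_1,w_2$, and no terms are reordered in (1). The two hypotheses are equivalent to the two equations
$$
V\setminus T=N+T,\qquad N=N+W,
$$
and the proof substitutes the second into the first.

**Fewer axioms are used.** The old computation needs commutativity to regroup, and closure of $T$ under addition to apply the weak complement condition. Identity (1) needs neither. It holds for any subset $T$ of any monoid, provided that $W$ is a submonoid and the two equations above hold. Two examples show that (1) is not the old computation in different notation.

- Take $V=\mathbb N_0$, $W=3\mathbb N_0$ and $T=\{0,1,2\}$. Identity (1) applies and shows that $T$ is summand absorbing. The old argument does not apply, because $T+T\not\subseteq T$.
- Take the monoid of words in $a,b$. Let $W$ consist of the powers of $a$, and $T$ of the words not beginning with $a$, with the empty word in both. Identity (1) applies. The outcome of the old computation is false here, since $ba\in T$ but $a\notin T$.

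In Theorem 1, commutativity serves only to treat $z$ in the same way as $y$. Closure of $T$ serves only for the trivial inclusion.

**The same line determines $T$.** In [1], the descent theorem is specialized to get a minimality statement, which is then applied twice to get uniqueness. Order reversal is deduced afterwards, for direct complements, by refining decompositions. All these statements [1, Corollaries 2.4–2.6 and 2.8] follow from (1) alone.

**Corollary 2.** *Let $W$ lack zero sums and have a weak complement $T$ in $V$.*

1. *$T$ is the only weak complement of $W$.*
2. *If $W'\supseteq W$ lacks zero sums and has a weak complement $T'$, then $T'\subseteq T$.*
3. *If $V=W+U$, then $T\subseteq U$.*

**Proof.** The right side of (1) depends only on $W$ and grows with $W$. This gives the first two claims. For the third, $V\setminus U\subseteq N+U\subseteq N+V=V\setminus T$. ∎

For direct complements one can also argue with the projection onto $W$, but that does not prove the full theorem. Consider the pentagon lattice, with chains $0<u<v<1$ and $0<t<1$, under join. Here $\{0,t\}$ is a weak complement of $W=\{0,u,v\}$. Since $u+t=v+t$, no additive map fixes $W$ pointwise and sends $t$ to $0$.

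## 4. The other main theorems of [1]

The introduction of [1] lists three consequences of Theorem 2.3 among its main theorems. For completeness we derive them here. These deductions are routine and largely follow [1].

**Corollary 3** (contains [1, Theorems 2.7 and 2.9]). *Let $V$ lack zero sums. If $V=\bigoplus_i A_i=\bigoplus_j B_j$, with arbitrary index sets, then*
$$
A_i=\bigoplus_j\,(A_i\cap B_j)\quad\text{for each } i,\qquad V=\bigoplus_{i,j}\,(A_i\cap B_j).
$$
*In particular, if $V=T\oplus W=Y\oplus Z$, then*
$$
V=(T\cap Y)\oplus(T\cap Z)\oplus(W\cap Y)\oplus(W\cap Z), \tag{2}
$$
$$
T+Y=(T\cap Y)\oplus(T\cap Z)\oplus(W\cap Y). \tag{3}
$$

**Proof.** By uniqueness of components, $A_i$ is a weak complement of $\sum_{k\ne i}A_k$. By (1), the $B_j$-components of an element of $A_i$ all lie in $A_i$. So $A_i=\sum_j(A_i\cap B_j)$, and this sum is direct because the sum of the $B_j$ is. Summing over $i$ gives the decomposition of $V$, of which (2) is a special case.

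For (3), add the equalities $T=(T\cap Y)+(T\cap Z)$ and $Y=(T\cap Y)+(W\cap Y)$. The resulting sum of three submodules is direct by (2). ∎

As in [1], *projective* means a direct summand of a free module. A module is *indecomposable* if it is nonzero and is not a direct sum of two nonzero submodules. An idempotent is *primitive* if it is not a sum of two nonzero orthogonal idempotents.

**Corollary 4** ([1, Theorem 3.2]). *If $R$ lacks zero sums, every indecomposable projective $R$-module $P$ is isomorphic to a direct summand $Re$ of $R$, where $e$ is a primitive idempotent.*

**Proof.** Write $P\oplus Q=\bigoplus_iR\varepsilon_i$, a free module with basis $(\varepsilon_i)$. It lacks zero sums because $R$ does. Corollary 3 gives $P=\bigoplus_i(P\cap R\varepsilon_i)$, so by indecomposability $P\subseteq R\varepsilon_i$ for some $i$. Corollary 3 also gives $R\varepsilon_i=P\oplus(Q\cap R\varepsilon_i)$. We may therefore assume that $R=P\oplus Q'$.

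Write $1=e+f$ with $e\in P$ and $f\in Q'$. For $p\in P$, comparing components in $p=pe+pf$ gives $p=pe$. Hence $P=Re$ and $e^2=e$.

Suppose that $e=e_1+e_2$ with $e_1,e_2$ nonzero orthogonal idempotents. Then $e_k=e_ke\in P$, so $P=Re_1+Re_2$. This sum is direct, because right multiplication by $e_k$ recovers the $k$-th component. That contradicts indecomposability. ∎

## 5. Relative complements

Izhakian and Knebusch later replaced $\{0\}$ by a submodule $D$ that is summand absorbing in $W$, and proved that the resulting "$D$-complements" are unique [3, Theorem 6.5]. The same line handles this setting.

**Proposition 5.** *Let $W,T$ be submodules with $V=W+T$. Suppose that $D=W\cap T$ is summand absorbing in $W$, and that $(w+T)\cap T=\emptyset$ for all $w\in W\setminus D$. Then*
$$
V\setminus T=(W\setminus D)+V.
$$
*Consequently $T$ is determined by $W$ and $D$, and $V=Y+Z$ implies $T=(T\cap Y)+(T\cap Z)$.*

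**Proof.** Put $N=W\setminus D$. Since $D+T=T$, the module $V$ is the disjoint union of $T$ and $N+T$. Since $D$ is summand absorbing in $W$, we have $N=N+W$. Now (1) and the rest of the proof of Theorem 1 apply verbatim. ∎
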